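# The exact range of the see-saw neutrino spectrum and the probability of a soft hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract**

The two heavier neutrinos have a mass ratio $h=m_3/m_2\lesssim6$, far below the ratios of the charged fermions. Casas, Ibarra and Jiménez-Alburquerque asked when the see-saw can produce this from hierarchical Yukawa couplings, and how naturally. We solve the first problem completely, for any number of generations. For three, a light spectrum is attainable from given Yukawa eigenvalues $y_i$ and right-handed masses $M_i$ if and only if it obeys the determinant relation and eight simple inequalities. For the second problem we take the right-handed mixing matrix $V_R$ to be Haar distributed and find the probability of $h\le h_0$, up to constant factors, uniformly in the $M_i$. For strongly hierarchical couplings and $M_2/M_1\ll y_3^2/y_2^2$ it is asymptotic to $(y_2/y_3)^2(h_0-1)^2/2h_0$, whatever the $M_i$. We prove that a soft hierarchy makes a tiny $m_1$ overwhelmingly likely. It does not select a CKM-like $V_R$: for hierarchical $M_i$, the typical solution in this regime has one small angle and two large ones.

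## 1 Introduction

Oscillation experiments give $\Delta m^2_{\rm sol}/\Delta m^2_{\rm atm}\simeq0.03$. With the masses labelled in increasing order, this means $h=m_3/m_2\lesssim6$, while consecutive charged fermions differ by factors of roughly 20 to 300. In the see-saw mechanism [1] the light masses are quadratic in the Yukawa couplings, which makes the contrast sharper. Two questions follow:

1. Which light spectra can be obtained from given Yukawa eigenvalues and right-handed masses?
2. How likely is a soft hierarchy, and what do the parameters that produce it look like?

Casas, Ibarra and Jiménez-Alburquerque (CIJ) [2] addressed both through the matrix $V_R$ that relates the Yukawa and Majorana eigenbases. They derived a $V_R$-dependent lower bound on $h$, and conditions for degenerate neutrinos that are necessary but not sufficient. From estimates and scans they argued that $m_1$ is naturally tiny and that $V_R$ naturally resembles $V_{\rm CKM}$.

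Other work on the first question includes the bottom-up parametrization [3], which leaves the Yukawa eigenvalues uncontrolled, and hierarchical expansions of the inverted see-saw formula [4]. One-sided singular-value bounds are given in [5,6]. On the second question, mass distributions are known for Gaussian anarchy [7,8] and have recently been sampled for anarchic and Froggatt–Nielsen ensembles [9]. In those studies the high-energy eigenvalues are themselves random. We know of no necessary and sufficient criterion for three generations, and of no analytic determination of the probability at prescribed $y_i$ and $M_i$. This paper provides both.

Sect. 2 sets up the problem and sect. 3 treats two neutrinos. Sect. 4 contains the general results for three. Sect. 5 derives a universal limit law and compares it with the CKM ansatz. Sects. 6 and 7 give the conclusions and an outlook. The Appendix proves the attainability criterion for $n$ generations.

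## 2 Top-down parametrization of the see-saw

### 2.1 Notation and conventions

We use the tree-level see-saw formula in the parametrization of [2], writing $V$ for $V_R$. The light masses are $m_i=v^2\kappa_i$, where $v$ is the Higgs expectation value and $\kappa_1\le\kappa_2\le\kappa_3$ are the singular values of

$$\kappa=D_YSD_Y,\qquad S=V^TD_M^{-1}V. \tag{1}$$

Here $D_Y={\rm diag}(y_i)$ and $D_M={\rm diag}(M_i)$ have positive entries in increasing order. The left-handed rotation does not affect the masses and can always be chosen to fit $U_{\rm MNS}$. For every $V$,

$$\kappa_1\kappa_2\kappa_3=\Delta\equiv\frac{y_1^2y_2^2y_3^2}{M_1M_2M_3}. \tag{2}$$

Three ratios will appear throughout:

$$r=\frac{y_2}{y_3},\qquad \epsilon=\frac{y_1}{y_2},\qquad q=r^2\,\frac{M_2}{M_1}.$$

We write $\|\cdot\|$ for the operator norm and $\sigma_i$ for singular values in decreasing order. We use the standard inequalities [10]

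$$\sigma_{i+j-1}(AB)\le\sigma_i(A)\sigma_j(B),\qquad|\sigma_i(A+B)-\sigma_i(A)|\le\|B\|. \tag{3}$$

For a symmetric matrix $Q$, the Takagi factorization gives $\|Q\|=\max_{|u|=1}|u^TQu|$.

### 2.2 Random $V_R$

All probabilities refer to the Haar measure for $V$ at fixed $y_i$ and $M_i$. This is the measure that prefers no relative orientation of the Yukawa and Majorana matrices [7].

The squared moduli of any row or column are uniform on the simplex, so any two of them have joint density 2. Given one row or column, the other two form a Haar-distributed frame of its orthogonal complement. In terms of the usual angles, $s_{13}^2$ has density $2(1-s_{13}^2)$, while $s_{12}^2$, $s_{23}^2$ and the phase $\psi$ of $V_{23}^2/V_{33}^2$ are uniform. These four variables are independent.

Let $v_1,v_2,v_3$ be the columns of $V$. The quantity

$$\tau=\frac{|(S^{-1})_{11}|}{M_3}=\Big|\sum_k\frac{M_k}{M_3}V_{k1}^2\Big|$$

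depends only on $v_1$. It satisfies

$$\kappa_1\le\frac{y_1^2}{M_3\tau},\qquad P(\tau\le t)\le4t. \tag{4}$$

The first inequality, used in [2], is $|(\kappa^{-1})_{11}|\le\|\kappa^{-1}\|$. For the second, put $p=|V_{31}|^2$. Then $\tau\ge|p-(1-p)\xi|$, where $\xi\in[0,1]$ depends only on the direction of $(V_{11},V_{21})$ and is independent of $p$. So $\tau\le t$ confines $p$, whose density is at most 2, to an interval of length at most $2t$.

## 3 The 2-neutrino system

The three-neutrino proofs will reduce to $2\times2$ problems, which we solve first.

### 3.1 General results

Let $Q$ be an invertible symmetric $2\times2$ matrix and $(u,u')$ an orthonormal basis with $u^TQu\neq0$. Factorizing the quadratic form,

$$(u+zu')^TQ(u+zu')=(u^TQu)(1+\alpha z)(1+\beta z),\qquad|\det Q|=\tfrac14|u^TQu|^2|\alpha-\beta|^2.$$

If $|u^TQu|^2\le x|\det Q|$, then $\max(|\alpha|^2,|\beta|^2)\ge1/x$. Hence *$Q$ has a null vector $w$, with $w^TQw=0$, at an angle at most $\arctan\sqrt x$ from $u$.* Angles between unit vectors are defined by $\cos\theta=|u^\dagger w|$.

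For a uniformly distributed unit vector $u$ we then have

$$P\big(|u^TQu|^2\le x|\det Q|\big)\le2x,\qquad P\big(|u^TQu|\le\delta\|Q\|\big)\le2\delta. \tag{5}$$

The first bound holds because there are two null directions, and $\sin^2\theta$ is uniform for each. The second follows in the Takagi basis by the argument used for (4), now with $p$ uniform.

### 3.2 The exact distribution

Take two generations, with $h=\kappa_2/\kappa_1$, $\eta=y_2^2/y_1^2>1$ and $\rho=M_2/M_1$. For $x\ge1$ write $x_\pm=(x^{1/2}\pm x^{-1/2})/2$, so that $x_+^2-x_-^2=1$. In terms of Pauli matrices,

$$F\equiv\frac{VD_Y^2V^\dagger}{y_1y_2}=\eta_++\eta_-\,\vec n\cdot\vec\sigma,$$

with $\vec n$ uniform on the unit sphere. Now

$$h+\frac1h=\frac{{\rm tr}\,\kappa\kappa^\dagger}{|\det\kappa|}=\rho F_{11}^2+\rho^{-1}F_{22}^2+2\,{\rm Re}\,F_{12}^2 .$$

Subtracting $2=2\det F$ gives

$$h_-^2=X^2+X'^2,\qquad X=\rho_-\eta_++\rho_+\eta_-n_3,\qquad X'=\eta_-n_1. \tag{6}$$

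Setting $X=X'=0$ recovers the degenerate solution of [2], which exists for $\rho\le\eta$.

The pair $(n_1,n_3)$ has density $1/(2\pi|n_2|)$. Changing variables to $(X,X')$,

$$P(h\le h_0)=\frac1{2\pi\eta_-}\int\frac{dX\,dX'}{\sqrt W}, \tag{7}$$

$$W=\eta_-^2-\rho_-^2+2\rho_-\eta_+X-X^2-\rho_+^2X'^2=(\eta_++\rho_-X)^2-\rho_+^2(1+X^2+X'^2).$$

The integral runs over the part of the disc $X^2+X'^2\le(h_0)_-^2$ where $W>0$.

The second form of $W$, with the identity $(\rho h)_+=\rho_+h_++\rho_-h_-$, shows that $W\ge0$ on the whole disc when $\rho h_0\le\eta$. The first form shows that the mean of $W$ on the disc is at most $\eta_-^2$. Jensen's inequality therefore gives

$$P(h\le h_0)\ge\frac{(h_0)_-^2}{2\eta_-^2}\ge\frac{(h_0-1)^2}{2h_0\,\eta}\qquad\text{if }\rho h_0\le\eta. \tag{8}$$

When $\rho/\eta\to0$ at fixed $h_0$, we have $W/\eta_-^2\to1$ uniformly on the disc. In that limit (8) becomes an asymptotic equality.

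## 4 The 3-neutrino system

### 4.1 General results

Our first main result is the following. *Positive numbers $\kappa_1\le\kappa_2\le\kappa_3$ are the spectrum of (1) for some unitary $V$ if and only if they satisfy (2) and*

$$\boxed{\;y_1^2\;\le\;\kappa_1M_3,\ \kappa_2M_2,\ \kappa_3M_1\;\le\;y_3^2,\qquad\kappa_1M_1\le y_2^2\le\kappa_3M_3\;} \tag{9}$$

No hierarchy is assumed.

Necessity is elementary. By (3), $\sigma_{2i+j-2}(\kappa)\le\sigma_i(D_Y)^2\sigma_j(S)$. The choices $(i,j)=(1,1),(1,2),(1,3),(2,1)$ give the four upper bounds on the $\kappa_i$. The same argument for $\kappa^{-1}$ gives the four lower bounds.

The substance of the result is sufficiency. It is not automatic, because the two rotations in (1) are tied to each other. The proof is in the Appendix.

### 4.2 When degeneracy or a soft hierarchy is possible

**Three degenerate neutrinos.** With $\kappa_{\rm deg}=\Delta^{1/3}$, eq. (9) reduces to

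$$y_1^2\le\kappa_{\rm deg}M_1\le y_2^2\le\kappa_{\rm deg}M_3\le y_3^2. \tag{10}$$

The two outer inequalities are the necessary conditions of [2], and the two inner ones complete them. For example, if $M_1=M_2=M_3$ the outer ones always hold, yet degeneracy is possible only for $y_2^2=y_1y_3$.

**The softest possible hierarchy.** The minimum of $h$ over $V$ is

$$h_{\min}=\max\{1,\epsilon^2q\}=\max\Big\{1,\frac{y_1^2M_2}{y_3^2M_1}\Big\}. \tag{11}$$

It is a lower bound because $\kappa_3\ge y_1^2/M_1$ and $\kappa_2\le y_3^2/M_2$. It is attained by the following spectra, each of which satisfies (2) and (9).

| Range | $\kappa_1$ | $\kappa_2$ | $\kappa_3$ |
|---|---|---|---|
| $q\le1$ | $y_1^2/M_3$ | $y_2y_3/\sqrt{M_1M_2}$ | $\kappa_2$ |
| $1\le q\le\epsilon^{-2}$ | $q\,y_1^2/M_3$ | $y_3^2/M_2$ | $\kappa_2$ |
| $q\ge\epsilon^{-2}$ | $y_2^2/M_3$ | $y_3^2/M_2$ | $y_1^2/M_1$ |

**The range of the lightest mass.** At fixed $h\geq1$ we have $\kappa_2^2=\Delta/(h\kappa_1)$ and $\kappa_3^2=h\Delta/\kappa_1$. By (9), the attainable values of $\kappa_1$ are exactly those with

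$$\begin{aligned}\kappa_1&\ge\max\Big\{\frac{y_1^2}{M_3},\ \frac qh\frac{y_1^2}{M_3},\ \frac{h\Delta M_1^2}{y_3^4}\Big\},\\ \kappa_1&\le\min\Big\{\Big(\frac\Delta h\Big)^{1/3},\ \frac{y_3^2}{M_3},\ \frac{y_2^2}{M_1},\ \frac{\Delta M_2^2}{hy_1^4},\ \frac{h\Delta M_1^2}{y_1^4},\ \frac{h\Delta M_3^2}{y_2^4}\Big\}.\end{aligned} \tag{12}$$

Consider the benchmark of [2],

$$y_1:y_2:y_3=M_1:M_2:M_3=1:300:9\times10^4,\qquad r=\epsilon=q=1/300. \tag{13}$$

For $h=6$, eq. (12) allows every value of $m_1/m_2$ from $\sqrt6\,r^{9/2}\simeq1.7\times10^{-11}$ up to 1. Any prediction of a tiny $m_1$ must therefore be statistical.

### 4.3 The probability of a soft hierarchy for $m_3/m_2$

Fix $h_0>h_1\ge1$ and let $E$ be the event $h\le h_0$. The symbols $c$, $C$ and $r_0$ will denote positive constants that depend only on $h_0$ and $h_1$. Our second main result is

$$\boxed{\;\frac{c\,r^2}{(1+q)^2}\;\le\;P(E)\;\le\;r^2\min\Big\{4h_0,\frac{(h_0+1)^2}{q^2}\Big\}\;} \tag{14}$$

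*The upper bound holds for all $y_i$ and $M_i$. The lower bound holds whenever $r\le r_0$ and $h_{\min}\le h_1$.*

The two sides differ by a bounded factor. The condition on $h_{\min}$ only requires that $E$ be possible with some margin. We prove the two upper bounds first, and then the lower bound for small and for large $q$.

**First upper bound.** Let $S_\perp$ be the upper $2\times2$ block of $S$, let $b=(S_{13},S_{23})^T$, and define, almost surely,

$$A=\frac{S_{33}S_\perp-bb^T}{S_{33}^2}.$$

A change of the frame $(v_1,v_2)$ acts on $A$ by a unitary congruence, so $\|A\|$ depends only on $v_3$.

The matrix $S$ is the sum of $(S_{33}A)\oplus0$ and a matrix of rank one. Hence $\kappa_2\le y_2^2|S_{33}|\,\|A\|$. Also $\kappa_3\ge y_3^2|S_{33}|$. Thus $E$ implies $\|A\|\ge1/x$, with $x=h_0r^2$.

For a unit vector $u\in\mathbb C^2$ we have $u^TAu=\det Q/S_{33}^2$, where $Q$ is the restriction of $S$ to the plane spanned by $(u,0)$ and $e_3$. By sect. 3.1, $\|A\|\ge1/x$ then places $v_3$ within an angle $\theta_0=\arctan\sqrt x$ of the smooth conic

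$$\frac{w_1^2}{M_1}+\frac{w_2^2}{M_2}+\frac{w_3^2}{M_3}=0 \tag{15}$$

in $\mathbb{CP}^2$.

We bound this neighbourhood with the tube formula [11]. With the angle as distance, $\mathbb{CP}^2$ has volume $\pi^2/2$ and every smooth conic has area $2\pi$. At normal distance $\theta$ from a complex curve, the volume element is

$$\sin\theta\cos\theta\,(\cos^2\theta-k^2\sin^2\theta)\,d\theta\,d\phi\,d({\rm area}),$$

where $\pm k$ are the principal curvatures. It is non-negative along minimizing geodesics, so dropping $k$ gives an upper bound:

$$P(E)\le P(\|A\|\ge1/x)\le2(1-\cos^4\theta_0)\le4x. \tag{16}$$

This is the first bound in (14).

We will also need a local version. Let $\mathcal B$ be any set of first columns, of probability $\beta$. On $E$, for any $\delta>0$, either $|A_{22}|\ge\delta/x$ or $|A_{22}|<\delta\|A\|$. By (5), the first alternative has probability at most $2x/\delta$ given $v_1$, and the second at most $2\delta$ given $v_3$. Using (16) and choosing $\delta=\sqrt\beta/2$,

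$$P(E,\ v_1\in\mathcal B)\le\frac{2x\beta}{\delta}+8x\delta=8h_0r^2\sqrt\beta. \tag{17}$$

**Second upper bound.** Separate the contribution of the lightest right-handed neutrino:

$$\frac{M_2}{y_3^2}\,\kappa=zz^T+R,\qquad z=\sqrt q\,\big(\epsilon V_{11},\ V_{12},\ V_{13}/r\big)^T. \tag{18}$$

Here $R=\hat DR_0\hat D$, with $\hat D={\rm diag}(\epsilon r,r,1)$ and $\|R_0\|\le1$. By (3), the second singular value of (18) is at most 1, and the first is at least $|z|^2-1$. So on $E$,

$$q|V_{12}|^2+\frac q{r^2}|V_{13}|^2\le h_0+1. \tag{19}$$

Call this event $G$. It involves only the first row of $V$. It is a triangle in the variables $(|V_{12}|^2,|V_{13}|^2)$, so $P(G)\le(h_0+1)^2r^2/q^2$.

**Lower bound for $q\le q_0\equiv1/(2h_0)$.** Let $K$ be the lower $2\times2$ block of $\kappa$, with singular values $k_2\le k_3$ and ratio $h'=k_3/k_2$. The corresponding block of $S$ has norm at most $1/M_1$ and determinant of modulus $\tau/(M_1M_2)$. Given $v_1$, the matrix $K$ is therefore the random two-neutrino system of sect. 3.2, with

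$$\eta=r^{-2},\qquad\rho/\eta\le q/\tau,\qquad k_2k_3=\frac{y_2^2y_3^2\,\tau}{M_1M_2}. \tag{20}$$

To compare $h$ with $h'$ we use the Schur decomposition

$$\kappa=\zeta\,e_1e_1^T+B^TKB,\qquad B=(\ell\,|\,\mathbb 1_2),$$

$$\zeta=\frac{y_1^2}{(S^{-1})_{11}},\qquad\ell_j=-\frac{y_1}{y_j}\frac{(S^{-1})_{j1}}{(S^{-1})_{11}}\quad(j=2,3).$$

Suppose $\tau\ge t$. Since $\|S^{-1}\|=M_3$,

$$|\ell|^2\le\lambda\equiv\epsilon^2(t^{-2}-1),\qquad\frac{|\zeta|}{\sqrt{k_2k_3}}\le\mu\equiv\epsilon^2r\,t^{-3/2}.$$

The singular values of $B$ are 1 and $(1+|\ell|^2)^{1/2}$, so the non-zero ones of $B^TKB$ lie in $[k_i,(1+\lambda)k_i]$. Adding the $\zeta$ term and using (3),

$$h'\,\frac{1-\mu}{1+\lambda+\mu\sqrt{h'}}\;\le\;h\;\le\;h'\,\frac{1+\lambda+\mu}{1-\mu\sqrt{h'}}. \tag{21}$$

The upper bound requires $\mu\sqrt{h'}<1$. For $\mu<1$ both bounds increase with $h'$.

Now take $h_*>1$ such that $qh_*\le t$ and the upper bound in (21), evaluated at $h'=h_*$, is at most $h_0$. Then (8) and (20) give the explicit inequality

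$$P(E)\ge P(\tau\ge t)\,\frac{(h_*-1)^2}{2h_*}\,r^2. \tag{22}$$

Choose $h_*=(1+h_0)/2$, then $t\in[1/2,1)$ close enough to 1, and then $r_0$ small enough. All these choices depend only on $h_0$. Since $\tau\ge2|V_{31}|^2-1$, we have $P(\tau\ge t)\ge(1-t)^2/4$. Hence $P(E)\ge cr^2$.

**Lower bound for $q\ge q_0$.** In (18), $R$ differs from $\omega\,e_3e_3^T$ by at most $2r$ in norm, where $\omega=V_{23}^2+(M_2/M_3)V_{33}^2$.

Let $Z_*$ be the point of $[\epsilon^2q,q]$ nearest to 1, and put $\omega_*=\min(Z_*,1)$. Since $h_{\min}\le h_1$, we have $\omega_*\ge q_0$ and $1\le Z_*/\omega_*\le h_1$. For $0<\delta<q_0$ consider three independent events.

- The event $s_{13}^2\le\delta^2r^2/q$ has probability at least $\delta^2r^2/q$.
- The event that $q(\epsilon^2c_{12}^2+s_{12}^2)$ lies within $\delta$ of $Z_*$ has probability at least $\delta/q$, because this variable is uniform on $[\epsilon^2q,q]$.
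- The event that $|s_{23}^2e^{i\psi}+(M_2/M_3)c_{23}^2|$ lies within $\delta$ of $\omega_*$ has probability at least $\delta^2/8\pi$. Indeed, the value $\omega_*$ is attained at $\psi=\pi$ for some $s_{23}^2\in[0,1]$, and the Lipschitz constants in $s_{23}^2$ and $\psi$ are at most 2 and 1.

When all three occur,

$$|z_3|\le\delta,\qquad|z_1|^2+|z_2|^2=Z_*+O(\delta),\qquad|\omega|=\omega_*+O(\delta).$$

The singular values of (18) are then $(Z_*,\omega_*,0)+O(\delta+r)$, with constants depending only on $h_0$. As $h_1<h_0$, the event $E$ occurs once $\delta$ and $r_0$ are small enough. Thus $P(E)\ge cr^2/q^2$, which completes the proof of (14).

### 4.4 The lightest neutrino and the form of $V_R$

Define

$$\kappa_*=(1+q)\,\frac{y_1^2}{M_3}.$$

By (12), $\kappa_1\ge\kappa_*/(1+h_0)$ everywhere on $E$. Under the hypotheses of the lower bound in (14), we claim that for all $x>0$

$$\boxed{\;P(\kappa_1\ge x\kappa_*\mid E)\le\frac C{\sqrt x},\qquad P\big(|V_{13}|^2+|V_{23}|^2\le x\mid E\big)\le C\sqrt x\;} \tag{23}$$

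By (4), the first event implies $\tau\le t$ with $t=1/[x(1+q)]$. By unitarity, the second implies both $|V_{31}|^2\le x$ and $s_{23}^2\le x$.

For $q\le1$, apply (17) with $\beta\le4t$ and $\beta\le2x$ respectively, and divide by (14).

For $q\ge1$, use $E\subset G$. The angle $\theta_{23}$ is independent of $G$, so $P(E,\ s_{23}^2\le x)\le xP(G)$. Dividing by (14) gives the second claim.

For the first claim, average over the phase of the third row of $V$, which leaves $G$ unchanged. The fraction of phases with $\tau\le t$ is at most $\min(1,t/|V_{31}|^2)\le\sqrt t/|V_{31}|$. Given the first row, $|V_{31}|^2/(1-|V_{11}|^2)$ is uniform, so the mean of $1/|V_{31}|$ is at most $2/|V_{12}|$. Integrating over $G$,

$$P(E,\ \tau\le t)\le8(h_0+1)^{3/2}\sqrt{tq}\;\frac{r^2}{q^2}.$$

Since $tq\le1/x$, division by (14) proves (23).

To translate this into a mass ratio, use (2). On $E$,

$$\frac{m_1}{m_2}=\sqrt h\,\Big(\frac{\kappa_1}{\kappa_*}\Big)^{3/2}(1+q)^{3/2}\,\epsilon^2r\,\frac{\sqrt{M_1M_2}}{M_3}\;\le\;\Big(\frac{2h_0\kappa_1}{\kappa_*}\Big)^{3/2}r. \tag{24}$$

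For $q\ge1$ the last step uses $\sqrt{M_1M_2}/M_3\le r/\sqrt q$ and $\epsilon^2q\le h_0$. It follows that

$$P(m_1/m_2\ge xr\mid E)\le Cx^{-1/3}.$$

In summary, once a soft hierarchy is imposed, $m_1$ typically lies within a bounded factor of the smallest value it can take, and $m_1/m_2$ is at most of order $y_2/y_3$. This proves, in a quantitative form, the expectation of [2] that $m_1$ is tiny. It also covers the case $M_i\propto y_i^2$, which was an exception there.

## 5 The CKM ansatz revisited

The second inequality in (23) shows that a nearly unmixed third generation is atypical for any right-handed spectrum. In the regime relevant to (13) we can find the exact limiting distribution.

**A universal law.** Let $\epsilon\to0$ and $q\to0$, with no other restriction on the spectra. Then

$$\boxed{\;P(h\le h_0)=P_0\,(1+o(1)),\qquad P_0=\frac{(h_0-1)^2}{2h_0}\,\frac{y_2^2}{y_3^2}\;} \tag{25}$$

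*and the distribution of $v_1$ given $E$ tends to the uniform one in total variation.*

To prove this, fix $t>0$. On the set $\tau\ge t$, the quantities $\lambda$, $\mu$ and $\rho/\eta$ tend uniformly to zero. For any $\delta>0$, eq. (21) eventually gives

$$\{h'\le h_0-\delta\}\subset E\subset\{h'\le h_0+\delta\}.$$

The asymptotic form of (8) then shows that $P(E|v_1)/P_0\to1$ uniformly on this set.

By (4) and (17), the set $\tau<t$ contributes at most $4t+16h_0r^2\sqrt t/P_0=O(\sqrt t)$ to the mean of $|P(E|v_1)/P_0-1|$. Since $t$ is arbitrary, this mean tends to zero, which proves both statements.

Equation (25) does not contain the $M_i$. Degenerate and hierarchical right-handed neutrinos are thus equally likely to give a soft hierarchy, provided $M_2/M_1\ll y_3^2/y_2^2$.

**The typical $V_R$.** Suppose also that $M_1/M_2\to0$. By (19), $|V_{13}|^2\le(h_0+1)M_1/M_2\to0$ on $E$. The squared moduli of $v_1$ then approach $(c_{12}^2,\ s_{12}^2c_{23}^2,\ s_{12}^2s_{23}^2)$. Since $v_1$ becomes uniform, in the limit

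$$\theta_{13}^R=0,\qquad\sin^2\theta_{23}^R\ \text{ and }\ \sin^4\theta_{12}^R\ \text{ are independent and uniform on }[0,1]. \tag{26}$$

The median angles are $\theta_{23}^R=45^\circ$ and $\theta_{12}^R\simeq57^\circ$. This pattern is closer to $U_{\rm MNS}$ than to $V_{\rm CKM}$.

CKM-like matrices are already rare at the benchmark (13), with no limit taken. Put $h_0=6$, $t=0.02$ and $h_*=5.8$. Then $qh_*<t$, $\lambda<1/36$ and $\mu<1.4\times10^{-5}$, so the upper bound in (21) is below 5.97. Equations (4) and (22) give

$$P(h\le6)>2.0\times10^{-5},$$

close to the value $P_0=2.3\times10^{-5}$.

The region identified as natural in [2] lies within $|V_{13}|^2<M_1/M_3$, $|V_{23}|^2<M_2/M_3$. This rectangle has probability $2/300^3\simeq7.4\times10^{-8}$. It therefore contains **less than 0.4% of the successful matrices**. Even the larger box $|V_{13}|\le0.01$, $|V_{23}|\le0.1$, which includes the CKM point, contains less than 10%.

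The CKM ansatz remains a valid solution. CIJ preferred it because it needs no fine cancellation among the terms of $S_{33}$, which is a different criterion from probability. The solutions with such a cancellation, which form the long strip in their Fig. 3, lie along the conic (15) and carry almost all of the Haar measure. Off-diagonal Majorana structures of this kind are familiar from see-saw enhancement [12].

**The lightest mass.** The matrix $y_1^2\kappa^{-1}$ differs from $(S^{-1})_{11}e_1e_1^T$ by at most $2\epsilon M_3$ in norm. Hence $y_1^2/(M_3\kappa_1)-\tau\to0$. If in addition $M_2/M_3\to0$, then $\tau-|V_{31}|^2\to0$, and

$$P\big(\kappa_1\le x\,y_1^2/M_3\mid E\big)\to(1-1/x)^2,\qquad x\ge1. \tag{27}$$

The median is $x=2+\sqrt2$. Evaluating this limit law at (13), with $\sqrt{m_2m_3}\simeq0.02$ eV, gives $m_1\sim10^{-12}$ eV. The CKM ansatz of [2] gives $3\times10^{-8}$ eV.

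**The mass ordering.** By (25), the limiting density of $h$ is $\frac12r^2(1-h^{-2})$. Let $\alpha$ be the ratio of the smallest to the largest squared-mass splitting. As $m_1/m_2\to0$, we have $\alpha=h^{-2}$ for normal ordering and $\alpha=1-h^{-2}$ for inverted ordering. At equal $\alpha$, the ratio of the two limiting densities is

$$\frac{\text{inverted}}{\text{normal}}=\Big(\frac\alpha{1-\alpha}\Big)^{5/2}\simeq2\times10^{-4}\qquad(\alpha=0.03), \tag{28}$$

again independently of the $M_i$.

## 6 Summary and conclusions

We have determined which light spectra the see-saw can produce from given high-energy eigenvalues, and how often a random $V_R$ gives a soft hierarchy.

- The attainable spectra are exactly those satisfying (2) and (9). This gives the full criterion (10) for degeneracy, the minimum (11) of $m_3/m_2$, and the exact range (12) of $m_1$.
- For all spectra, $P(m_3/m_2\le h_0)\le4h_0(y_2/y_3)^2$. No choice of right-handed masses makes a soft hierarchy likely when $y_2\ll y_3$. The order of the probability is given by (14) and its universal limit by (25).
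- Given a soft hierarchy, a tiny $m_1$ is overwhelmingly probable, although it is not compulsory.
- Under the Haar measure, the observed hierarchy does not point to a CKM-like $V_R$. For hierarchical $M_i$ with $q\ll1$, it points to one small and two large angles.

## 7 Outlook

**Flavour models.** The criterion (9) holds in any model described by (1). The statistical results depend on the Haar measure, and a symmetry that aligns the Yukawa and Majorana matrices would change them. The smallness of (14) can be read as an argument for such a symmetry, if the neutrino Yukawa couplings are quark-like.

**Radiative corrections.** Our results hold at tree level at the matching scale. Two-loop running generates a lightest mass of order $10^{-13}$ eV in the Standard Model, and possibly a larger one in supersymmetry [13]. This matters when (27) is used numerically.

**Leptogenesis.** The unflavoured asymmetries depend on $V_RD_Y^2V_R^\dagger$ and the $M_i$. It would be useful to evaluate them on the typical solutions (26).

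## Appendix

Here we characterize the attainable spectra for $n$ generations. Let $a,b,c\in\mathbb R^n$ list the numbers $\ln y_i$, $-\ln M_i$ and $\ln\kappa_i$, each in **decreasing** order. For a set of indices $I$, write $a_I=\sum_{i\in I}a_i$.

To $I=\{i_1<\dots<i_k\}$ attach the Schur function $s_I$ of the partition $(i_k-k,\dots,i_1-1)$. Call a quadruple $(I,I',J;L)$ of $k$-element subsets of $\{1,\dots,n\}$, with $0<k<n$, *admissible* if $s_L$ occurs in $s_Is_{I'}s_J$.

**Theorem.** *The spectrum $c$ is attainable from $a$ and $b$ if and only if $\sum c_i=2\sum a_i+\sum b_i$ and*

$$c_L\le2a_I+b_J\quad\text{for every admissible }(I,I,J;L). \tag{29}$$

The proof uses three published results. Let $\mathcal H$ be the polyhedral cone of ordered triples that satisfy the trace condition and $c_L\le a_I+a_{I'}+b_J$ for all admissible quadruples.

1. **Horn's problem** (Klyachko; Knutson and Tao [14]). Hermitian matrices with spectra $a,a,b$ whose sum has spectrum $c$ exist if and only if $(a,b,c)\in\mathcal H$.
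2. **Products** (Klyachko [15]). If three matrices have singular values $e^a,e^b,e^a$ and their product has singular values $e^c$, then $(a,b,c)\in\mathcal H$.
3. **Real loci** (O'Shea and Sjamaar [16], Theorem 3.1, for $U(n)$ with complex conjugation). Let $\mathcal N$ be a compact connected Hamiltonian $U(n)$-manifold with Hermitian-valued moment map $\Psi$. Let $\iota$ be an anti-symplectic involution that has a fixed point and satisfies $\iota(gx)=\bar g\,\iota(x)$ and $\Psi(\iota x)=\overline{\Psi(x)}$. Then every spectrum taken by $\Psi$ on $\mathcal N$ is also taken at a fixed point of $\iota$.

The use of the third result for eigenvalue problems follows Paradan [17]. Deforming a product problem into a sum problem is an idea used in [18]. Our constraint exchanges the two outer factors, and we carry out the deformation directly.

**Step 1: the additive problem.** Take $\mathcal N$ to be the product of the three unitary orbits with spectra $a,a,b$, and set

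$$\Psi=A_1+A_2+B,\qquad\iota(A_1,A_2,B)=(\bar A_2,\bar A_1,\bar B).$$

Conjugation reverses the symplectic form of each orbit and the exchange preserves the total form, so the third result applies. The fixed points are the triples $(A,\bar A,B)$ with $B$ real, and a real rotation makes $B$ diagonal.

From now on put $A=V{\rm diag}(a)V^\dagger$ and $B={\rm diag}(b)$. By the first result, *$c$ is the spectrum of $A+\bar A+B$ for some $V$ if and only if $(a,b,c)\in\mathcal H$.*

**Step 2: interpolation.** Define

$$\mathcal K_t=e^{t\bar A}e^{tB}e^{tA},\qquad H_t=\frac1{2t}\ln\big(\mathcal K_t^\dagger\mathcal K_t\big).$$

The matrix $H_t$ extends smoothly to $t=0$, where it equals $A+\bar A+B$. Let $\Phi_t(V)$ be its ordered spectrum. This lies in the hyperplane fixed by the trace condition, and it is smooth wherever its entries are distinct. Since $\mathcal K_1=\bar Ve^aV^Te^bVe^aV^\dagger$, the see-saw problem is the equation $\Phi_1(V)=c$.

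Call $(a,b,c)$ *generic* if each list has distinct entries and $c_L\ne2a_I+b_J$ for all non-empty proper subsets $I,J,L$ of equal size.

**Step 3: generic solutions are regular.** Suppose that $\Phi_t(V)=c$, that $b$ and $c$ have distinct entries, and that the differential of $\Phi_t$ at $V$ is not onto the trace hyperplane. We show that $A$ is then block diagonal.

There is a real non-scalar matrix $\Lambda={\rm diag}(\lambda_i)$ such that $\sum\lambda_i\,\delta c_i=0$ for all variations $\delta V=XV$ with $X$ anti-Hermitian.

For $t\ne0$, choose a unitary $U$ with $U^T\mathcal K_tU=e^{tc}$. Put $Y=e^{tA}U$ and $N=e^{tB}$, so that $Y^TNY=e^{tc}$. Up to a unitary congruence, the variation replaces $N$ by $N+X^TN+NX$. First-order perturbation theory gives

$$\delta e^{tc_i}=2\,{\rm Re}(Y^TNXY)_{ii}=2e^{tc_i}\,{\rm Re}(Y^{-1}XY)_{ii}.$$

Hence ${\rm Re\,tr}(XZ)=0$ for all $X$, where $Z=Y\Lambda Y^{-1}$. So $Z$ is Hermitian. Two consequences follow.

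- The matrix $NZ=(Y^{-1})^Te^{tc}\Lambda Y^{-1}$ is symmetric, so $N_iZ_{ij}=N_j\bar Z_{ij}$. The $N_i$ are positive and distinct, so $Z$ is diagonal.
- The matrix $ZYY^\dagger=Y\Lambda Y^\dagger$ is Hermitian, so $Z$ commutes with $YY^\dagger=e^{2tA}$, and hence with $A$.

For $t=0$, write $H_0=O\,{\rm diag}(c)\,O^T$ with $O$ real orthogonal, and put $Z=O\Lambda O^T$. The condition reads ${\rm Re\,tr}(X[A,Z])=0$ for all $X$, so $[A,Z]=0$. Being real, $Z$ also commutes with $\bar A$. It commutes with $H_0$, hence with $B$, and so it is diagonal.

In both cases $A$ commutes with a non-scalar diagonal matrix. It is therefore block diagonal with respect to some proper subset $J$ and its complement. The determinant of that block of $\mathcal K_t$, or its trace in $H_0$ when $t=0$, gives $c_L=2a_I+b_J$ for some $I$ and $L$. This cannot happen for a generic triple.

**Step 4: the attainable set is $\mathcal H$.** Fix a generic triple and consider the set of $t\in[0,1]$ for which $\Phi_t(V)=c$ has a solution. It is closed because $U(n)$ is compact. It is open by Step 3 and the implicit function theorem. If the triple lies in $\mathcal H$, this set contains 0 by Step 1, and hence it contains 1.

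The cone $\mathcal H$ has non-empty interior in the trace hyperplane. To see this, take $a$ and $b$ with distinct entries, and take $A$ close to ${\rm diag}(a)$ with no vanishing off-diagonal entry. Then $H_0$ has simple spectrum and $\Phi_0$ is a submersion by Step 3, so all nearby triples occur.

Generic triples are therefore dense in $\mathcal H$. The set of attainable triples is closed, so it contains $\mathcal H$. The second quoted result gives the reverse inclusion.

**Step 5: only $I=I'$ is needed.** By Step 3, generic points of $\mathcal H$ are interior points. So any facet that is not an ordering wall lies in a hyperplane $f_0\equiv2a_{I_0}+b_{J_0}-c_{L_0}=0$. The inequality that defines this facet must then satisfy

$$a_I+a_{I'}+b_J-c_L=\gamma f_0+\gamma'\Big(2\sum a_i+\sum b_i-\sum c_i\Big)$$

identically, for some constants $\gamma,\gamma'$. The coefficients of $b$ force $\{\gamma',\gamma+\gamma'\}=\{0,1\}$. Every coefficient of $a$ is then 0 or 2, so $I=I'$. This proves the theorem. ∎

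**Three generations.** For $k=1$, admissibility means $I=\{i\}$, $J=\{j\}$ and $L=\{2i+j-2\}$. For $n=3$ these are the four upper bounds on the $\kappa_i$ listed in sect. 4.1. Under the duality of the Grassmannians of lines and planes in $\mathbb C^3$, and using the trace condition, the $k=2$ inequalities become the $k=1$ inequalities for $\kappa^{-1}$. These are the four lower bounds. Thus (29) is exactly (9).

## References

[1] P. Minkowski, Phys. Lett. B 67 (1977) 421.

[2] J. A. Casas, A. Ibarra and F. Jiménez-Alburquerque, *Hints on the high-energy seesaw mechanism from the low-energy neutrino spectrum*, hep-ph/0612289.

[3] J. A. Casas and A. Ibarra, Nucl. Phys. B 618 (2001) 171.

[4] E. Kh. Akhmedov, M. Frigerio and A. Yu. Smirnov, JHEP 09 (2003) 021. For more recent expansions see arXiv:2312.01693 and arXiv:2402.02767.

[5] F. Besnard, arXiv:1611.08591.

[6] W. Flieger and J. Gluza, arXiv:2004.00354.

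[7] L. J. Hall, H. Murayama and N. Weiner, Phys. Rev. Lett. 84 (2000) 2572; N. Haba and H. Murayama, Phys. Rev. D 63 (2001) 053010.

[8] J.-F. Fortin, N. Giasson and L. Marleau, arXiv:1609.08581 and arXiv:1702.07273.

[9] Q. An, Y. Shao and Z.-h. Zhao, arXiv:2603.24348; B. Yu and R. Zhou, arXiv:2611.01305.

[10] R. A. Horn and C. R. Johnson, *Topics in Matrix Analysis* (Cambridge, 1991), ch. 3.

[11] A. Gray, *Tubes*, 2nd ed. (Birkhäuser, 2004). For tubes as a tool in probability estimates, see J. Demmel, Math. Comp. 50 (1988) 449.

[12] A. Yu. Smirnov, Phys. Rev. D 48 (1993) 3264.

[13] S. Davidson, G. Isidori and A. Strumia, Phys. Lett. B 646 (2007) 100.

[14] A. A. Klyachko, Selecta Math. 4 (1998) 419; A. Knutson and T. Tao, J. Amer. Math. Soc. 12 (1999) 1055. For several summands see W. Fulton, Bull. Amer. Math. Soc. 37 (2000) 209.

[15] A. A. Klyachko, Linear Algebra Appl. 319 (2000) 37.

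[16] L. O'Shea and R. Sjamaar, Math. Ann. 317 (2000) 415.

[17] P.-E. Paradan, arXiv:2111.13399 and arXiv:2303.11653.

[18] A. Alekseev, E. Meinrenken and C. Woodward, Ann. Inst. Fourier 51 (2001) 1691; S. Evens and J.-H. Lu, *Thompson's conjecture for real semisimple Lie groups*, in *The Breadth of Symplectic and Poisson Geometry* (Birkhäuser, 2005).
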